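\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Yield stress in mode-coupling models]{Dynamic yield stress and critical flow curves in schematic mode-coupling models under shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the schematic mode-coupling equation proposed by Fuchs and Cates for colloidal glasses in steady shear flow, with an arbitrary polynomial feedback.
We show that the stress has a limit as the shear rate tends to zero, and that this dynamic yield stress is positive in the glass and zero in the fluid.
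At a nondegenerate discontinuous glass transition, the yield stress jumps if and only if the feedback is not a monomial.
When it jumps, we prove a two-parameter scaling law for the flow curves on the glass side of the transition.
This establishes the Herschel--Bulkley law and the singular growth of the yield stress that Fuchs and Cates predicted, with their exponents and with positive amplitudes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dense colloidal suspensions turn from viscous fluids into soft amorphous solids as their concentration increases.
Mode-coupling theory describes this glass transition by Volterra equations whose memory kernel is a function of the solution itself \cite{BGS,Leu,Gotze}.
Fuchs and Cates extended the theory to steady shear flow \cite{FC02} and condensed it into a scalar equation, the $F_{12}^{(\dot\gamma)}$ model \cite{FC03}.
This model is widely used to interpret flow curves from experiments and simulations; see \cite{Fuchs,HF} and the references there.

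With the accumulated strain as the time variable, the model reads
\begin{equation}\label{eq:main}
\delta\phi'(t)+\phi(t)+\int_0^t m(t-u)\phi'(u)\,du=0,\qquad m(t)=h(t)F(\phi(t)),\tag{M}
\end{equation}
with $\phi(0)=1$.
Here $\phi$ is a density correlator and $\delta>0$ is the dimensionless shear rate.
The polynomial $F$ models the caging of particles, and $h$ models the loss of memory under strain.
The steady shear stress is
\[
\sigma=\int_0^\infty S(\phi(t))\,dt,
\]
and the map $\delta\mapsto\sigma$ is called the flow curve.
The standard choices are $F(x)=v_1x+v_2x^2$ and $h(t)=(1+t^2)^{-1}$, with $S(x)=x$ in \cite{FC03} and $S(x)=x^2$ in \cite{HF}.

The central prediction of \cite{FC02,FC03} is that a glass keeps a positive stress as $\delta\to0$, and that this dynamic yield stress appears discontinuously, with a value $\sigma_c>0$ at the transition.
Molecular dynamics simulations support such a jump \cite{VH}.
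Writing $\eps\ge0$ for the distance from the transition, Fuchs and Cates \cite[Eqs.~(17), (18)]{FC03} also predicted corrections to $\sigma_c$ of order
\begin{equation}\label{eq:pred}
\delta^{\frac{a}{1+a}\frac{2\lambda-1}{\lambda}}\quad(\eps=0),\qquad\qquad
\eps^{\frac{2\lambda-1}{2\lambda}}\quad(\delta\to0).
\end{equation}
The numbers $\lambda$ and $a$ depend on $F$ and are defined in Section~\ref{sec:main}.
Hajnal and Fuchs \cite{HF} combined the two powers into a two-parameter scaling formula.

The limit $\delta\to0$ is singular, and the limiting equation always admits $\phi\equiv0$.
Near the transition, three time scales interact: the microscopic scale $t\sim\delta$, an intermediate scale on which $\phi$ stays close to a plateau, and the scale $t\sim1$ that carries the stress.
The derivations in \cite{FC03,HF} match formal series across these scales, and the coefficient that produces \eqref{eq:pred} is found numerically.

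On the rigorous side, G\"otze and Sj\"ogren \cite{GS} proved existence, uniqueness and complete monotonicity for the equations without shear, and identified the long-time limit.
Franosch and Voigtmann \cite{FV} extended this to mixtures.
Saal \cite{Saal} and Kurth \cite{Kurth} studied well-posedness and large-time behavior for wider classes of kernels.
We know of no earlier proof of the jump of the yield stress or of either exponent in \eqref{eq:pred}.

Our purpose is to prove these predictions for every polynomial $F$ with nonnegative coefficients at a nondegenerate discontinuous transition.
We find exactly one exception: for monomials, the yield stress is continuous.
In all other cases we obtain the jump and the two-parameter scaling law for $\eps\ge0$.

The proofs use neither series expansions nor complete monotonicity.
They rest on a comparison principle, which holds because the memory term can be written as a symmetric bilinear form of two monotone functions.
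We also use the principle that an extremal value spreads into the past through a positive memory kernel.
Ishii \cite{Ishii} applies this principle, together with first-contact arguments, to the Volterra equation for the position of a neural front.
Proposition~\ref{prop:crit} relies on a quantitative form of it.

Section~\ref{sec:main} contains the hypotheses and the theorems.
The flow curve and its limit are constructed in Section~\ref{sec:exist}.
Section~\ref{sec:plateau} develops the comparison principle and controls the approach to the plateau.
Section~\ref{sec:jump} decides when the yield stress jumps, and Section~\ref{sec:scaling} proves the scaling law.
Some open questions are listed in Section~\ref{sec:dis}.

\section{Main results}\label{sec:main}

Let $\cP$ be the set of nonzero polynomials that have nonnegative coefficients and vanish at $0$.
We always take $F,S\in\cP$ and assume
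\begin{equation}\label{condi:h}
\begin{gathered}
h\in C^3[0,\infty),\qquad h'\le0,\qquad h(+\infty)=0,\\
h(t)=1-t^2+O(t^3)\quad(t\to0).
\end{gathered}\tag{H}
\end{equation}
Convolution on $[0,\infty)$ is denoted by $*$, so that $1*\phi$ is the primitive of $\phi$.
Integrating \eqref{eq:main} gives
\begin{equation}\label{eq:int}
\delta(1-\phi)+m*(1-\phi)=1*\phi,\tag{I}
\end{equation}
which also makes sense for $\delta=0$.

\begin{definition}
Let $\delta\ge0$. A \textbf{solution} is a right-continuous non-increasing function $\phi:[0,\infty)\to[0,1]$ that satisfies \eqref{eq:int} with $m=hF(\phi)$.
\end{definition}

Fluids and glasses are distinguished by the number
\[
\mu(F):=\sup_{0<x<1}\frac{(1-x)F(x)}{x}.
\]

\begin{theorem}\label{thm:flow}
For $\delta>0$ there is a unique solution $\phi_\delta$. It is of class $C^1$ and satisfies \eqref{eq:main} with $\phi_\delta(0)=1$.
For $\delta=0$ there is a largest solution $\phi_0$, and $\phi_\delta(t)\downarrow\phi_0(t)$ as $\delta\downarrow0$ at every continuity point $t>0$ of $\phi_0$.
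The stress is finite and non-decreasing in $\delta$, and it converges as $\delta\downarrow0$ to the \textbf{dynamic yield stress} $\int_0^\infty S(\phi_0)\,dt$.

If $\mu(F)>1$, the dynamic yield stress is positive. If $\mu(F)<1$, the stress is $O(\delta)$.
\end{theorem}

The remaining results concern the transition $\mu(F)=1$.
We assume that there is $f\in(0,1)$ such that
\begin{equation}\label{condi:crit}
\begin{cases}
(1-x)F(x)\le x\ \text{ on }[0,1],\ \text{ with equality exactly at $0$ and $f$},\\[1mm]
\lambda:=\frac12(1-f)^3F''(f)<1.
\end{cases}\tag{C}
\end{equation}
For the $F_{12}^{(\dot\gamma)}$ model, this covers the whole line of discontinuous transitions, $(v_1,v_2)=(2\lambda-1,1)/\lambda^2$ with $1/2\le\lambda<1$.

Condition \eqref{condi:crit} gives $F(f)=f/(1-f)$ and $F'(f)=(1-f)^{-2}$.
If $F(x)=\sum v_jx^j$, the probability distribution with weights $v_jf^j/F(f)$ therefore has mean $1/(1-f)$.
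In terms of its variance,
\[
\lambda=\frac12+\frac{(1-f)^2}{2f}\operatorname{Var}.
\]
Hence $\lambda\ge1/2$, with equality if and only if $F$ is a monomial.
Let $a\in(0,1/2)$ be the unique root of
\begin{equation}\label{eq:a}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda .
\end{equation}

To enter the glass, we fix $P\in\cP$ and set $F_\eps:=F+\eps P$ for $0\le\eps\le1$.
Let $\phi_{\eps,\delta}$ be the largest solution for $F_\eps$, and let $\sigma(\eps,\delta)$ be its stress. We write
\[
\Phi:=\phi_{0,0},\qquad\sigma_c:=\sigma(0,0).
\]

\begin{theorem}\label{thm:jump}
Assume \eqref{condi:h} and \eqref{condi:crit}. Then $\sigma(\eps,\delta)\to\sigma_c$ as $(\eps,\delta)\to(0,0)$, and the following alternative holds.
\begin{itemize}
\item[(i)] If $F$ is not a monomial, then $\sigma_c>0$. The function $\Phi$ is continuous, and
\begin{equation}\label{eq:c}
\Phi(t)=f-(1-f)\,ct+O(t^2)\quad(t\to0),\qquad c:=\sqrt{\frac{f}{\lambda-1/2}} .
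\end{equation}
\item[(ii)] If $F$ is a monomial, then $\Phi\equiv0$ and $\sigma_c=0$.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:flow}, the yield stress for $sF$ vanishes when $0<s<1$. Thus case (i) is a jump.
The next theorem describes the flow curves beyond the jump.

\begin{theorem}\label{thm:scaling}
Assume \eqref{condi:h} and \eqref{condi:crit}, and suppose that $F$ is not a monomial. Set $\theta:=(2\lambda-1)/\lambda\in(0,1)$.
There is a continuous function $\cS$ on $[0,\infty)^2$, homogeneous of degree $\theta$ and positive away from the origin, such that
\[
\sigma(\eps,\delta)-\sigma_c=(1+o(1))\,\cS\bigl(\eps^{1/2},\delta^{a/(1+a)}\bigr)
\]
as $(\eps,\delta)\to(0,0)$ with $\eps,\delta\ge0$. In particular,
\begin{align*}
\sigma(0,\delta)-\sigma_c&\sim\cS(0,1)\,\delta^{\frac{a}{1+a}\frac{2\lambda-1}{\lambda}},\\
\sigma(\eps,0)-\sigma_c&\sim\cS(1,0)\,\eps^{\frac{2\lambda-1}{2\lambda}} .
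\end{align*}
\end{theorem}

This proves \eqref{eq:pred}, and it justifies the first two terms of the scaling formula \cite[Eq.~(50)]{HF} for $\eps\ge0$.
The exponent of $\eps$ is always smaller than $1/2$.
So the square-root growth of the yield stress that is sometimes quoted for this model, for instance in \cite{Cates}, is not the asymptotic law.

\section{Existence of the flow curve and its limit}\label{sec:exist}

\subsection{The linear equation}
We first regard $m$ as given. A hat denotes the Laplace transform.

\begin{lemma}\label{lem:lin}
Let $\delta\ge0$, and let $m:[0,\infty)\to[0,\infty)$ be right-continuous and non-increasing.
Then \eqref{eq:int} has a unique bounded right-continuous solution $\phi=\cT_\delta m$, and $1-\phi(t)=\rho([0,t])$ for a sub-probability measure $\rho$.
For two sets of data,
\begin{equation}\label{eq:res}
1*(\phi_2-\phi_1)=\rho_1*\rho_2*\bigl[\delta_2-\delta_1+1*(m_2-m_1)\bigr].
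\end{equation}
In particular, $\cT_\delta m$ is non-decreasing in $\delta$ and in $m$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:int} is equivalent to
\[
z\,\widehat{(1-\phi)}(z)=\frac1{1+\delta z+z\widehat m(z)},
\]
and $z\widehat m(z)=m(\infty)+\int_{(0,\infty)}(1-e^{-zu})\,(-dm(u))$.
Consider a compound Poisson process with jump measure $-dm$, drift $\delta$ and killing rate $m(\infty)$.
Its law $\rho$ at an independent exponential time of mean one has the right-hand side above as its transform.
Subtracting two such formulas gives
$\widehat\phi_2-\widehat\phi_1=\widehat\rho_1\widehat\rho_2\,(\delta_2-\delta_1+\widehat m_2-\widehat m_1)$, which is \eqref{eq:res}.
If $\delta_2\ge\delta_1$ and $m_2\ge m_1$, the right-hand side of \eqref{eq:res} is non-decreasing in $t$, so $\phi_2\ge\phi_1$.
\end{proof}

\subsection{The nonlinear equation}
We construct solutions by iterating the linear problem, as is done without shear in \cite{GS}.

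\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Set $\phi^0\equiv1$ and $\phi^{n+1}=\cT_\delta(hF(\phi^n))$.
By Lemma~\ref{lem:lin} this sequence decreases, and the right-continuous version of its limit is a solution.
It dominates every right-continuous non-increasing $\psi\ge0$ with $\psi\le\cT_\delta(hF(\psi))$, so it is the largest solution.
It is non-decreasing in $\delta$, $F$ and $h$.

If $\delta_n\downarrow\delta$ and $F_n\downarrow F$, the corresponding largest solutions decrease almost everywhere to a solution for $(\delta,F)$.
This limit dominates the largest solution and hence equals it.
By monotonicity in $t$, the convergence holds at every continuity point $t>0$.

Let $\delta>0$. Then \eqref{eq:int} shows that $\phi$ is locally Lipschitz with $\phi(0)=1$.
Differentiation gives \eqref{eq:main}, so $\phi\in C^1$.
Uniqueness follows from Gr\"onwall's inequality applied to \eqref{eq:int}.

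Choose $T$ with $F(1)h(T)\le1/2$. Since $F(x)\le F(1)x$ on $[0,1]$, equation \eqref{eq:int} yields
\begin{equation}\label{eq:L1}
\int_0^t\phi\le\delta+\int_0^tm\le\delta+F(1)T+\frac12\int_0^t\phi .
\end{equation}
So $\phi$ and $S(\phi)$ are integrable. By dominated convergence, the stress converges along the decreasing sequences above.

If $\mu(F)>1$, choose $x\in(0,1)$ and $\tau>0$ with $b:=h(\tau)F(x)\ge x/(1-x)$, and let $\psi=x\mathbf 1_{[0,\tau)}$.
On $[0,\tau)$ we have $\cT_0(hF(\psi))\ge\cT_0(b\mathbf 1_{[0,\tau)})=b/(1+b)\ge x$.
Hence $\phi_0\ge\psi$, and the yield stress is positive.

The construction also applies to $h\equiv1$ and $\delta=1$.
We call the resulting function $\varphi$ the \emph{quiescent solution}. By monotonicity in $h$, we have $\phi_\delta(t)\le\varphi(t/\delta)$.
Dividing \eqref{eq:int} by $t$ and letting $t\to\infty$ gives
\begin{equation}\label{eq:fix}
(1-\varphi(\infty))F(\varphi(\infty))=\varphi(\infty).
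\end{equation}
If $\mu(F)<1$, then $\varphi(\infty)=0$ and $F'(0)<1$.
Thus $F(\varphi)\le\alpha\varphi$ for large $t$, with some $\alpha<1$.
As in \eqref{eq:L1}, $\varphi$ is integrable, and so the stress is $O(\delta)$.
\end{proof}

The same argument proves the convergence $\sigma(\eps,\delta)\to\sigma_c$ in Theorem~\ref{thm:jump}.

\section{Approach to the plateau}\label{sec:plateau}

From now on, \eqref{condi:crit} is in force.
Constants $C$ may change from line to line. They do not depend on $\eps$, $\delta$ or $t$.

\subsection{Comparison principle}
Extend $F_\eps$ to $x>1$ by its tangent line at $1$, and set
\[
g:=\frac{\phi_{\eps,\delta}-f}{1-f},\qquad M(t,y):=(1-f)h(t)F_\eps\bigl(f+(1-f)y\bigr)-f
\]
for $y\ge-f/(1-f)$.
The function $M$ is non-increasing in $t$, and it is non-decreasing and convex in $y$.
We write $M\psi(t)$ for $M(t,\psi(t))$. With $p:=(1-f)P(f)$, we have for $t\le1$
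\begin{equation}\label{eq:M}
\begin{gathered}
M(t,y)=y+\lambda y^2+p\eps-ft^2+O\bigl((|y|+\sqrt\eps+t)^3\bigr),\\
|\partial_yM-1|\le C(|y|+\eps+t^2),\qquad|\partial_tM|\le Ct(1+|y|).
\end{gathered}
\end{equation}
The \emph{quiescent case} means $\eps=0$, $h\equiv1$, $\delta=1$ and $g=g_c:=(\varphi-f)/(1-f)$.
In that case $M$ does not depend on $t$.

For right-continuous non-increasing $\psi_1,\psi_2$, define
\[
B(\psi_1,\psi_2)(t):=\int_{(0,t]}\bigl(\psi_1(t-u)-\psi_1(t)\bigr)\,(-d\psi_2(u)).
\]
This is the mass that $d\psi_1\otimes d\psi_2$ gives to the triangle $\{0<u,v\le t<u+v\}$.
Hence $B$ is symmetric. Moreover,
\begin{equation}\label{eq:B}
(\psi_1*\psi_2)'=\psi_1\psi_2-B(\psi_1,\psi_2),
\end{equation}
as one checks for constants and indicators of intervals $[0,u)$, and then by Fubini's theorem.
The right derivative of \eqref{eq:int} reads $\delta\phi'+\phi-m(1-\phi)=B(m,\phi)$, where $\delta\phi'$ is omitted if $\delta=0$.
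In terms of $g$, this says that $\cN[g](t)=0$ for every $t$, where
\[
\cN[\psi]:=(1-f)\delta\psi'+\psi-M\psi+\psi\,M\psi-B(M\psi,\psi).
\]
The integrated form is
\begin{equation}\label{eq:gint}
1*(g-Mg)+(Mg)*g=(1-f)\delta(1-g).
\end{equation}

For $0\le\gamma<1$, put
\[
\|\psi\|_{t,\gamma}:=\sup_{0<u\le t}(u/t)^\gamma\bigl(|\psi(u)|+u|\psi'(u)|\bigr).
\]
A \emph{test function} on $(0,T]$ is a continuous, piecewise $C^1$, non-increasing function $\psi\ge-f/(1-f)$ with $\|\psi\|_{T,a}<\infty$.
At a corner, $\psi'$ means the left derivative.

\begin{lemma}\label{lem:comp}
Let $\psi$ be a test function on $(0,T]$ and let $0<t_1\le T$.
If $\psi>g$ on $(0,t_1]$ and $\cN[\psi]>0$ on $[t_1,T]$, then $\psi>g$ on $(0,T]$.
When $\delta>0$, the same holds with these three inequalities reversed.
\end{lemma}

\begin{proof}
Suppose that $\psi\ge g$ on $(0,t]$ and $\psi(t)=g(t)$.
Then $\delta g'(t)\ge\delta\psi'(t)$, and at time $t$
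\[
B(Mg,g)\le B(M\psi,g)=B(g,M\psi).
\]
Since $\cN[g](t)=0$ and $B(M\psi,\psi)=B(\psi,M\psi)$, we obtain
\begin{equation}\label{eq:touch}
\cN[\psi](t)\le-\int_0^t(\psi-g)(t-u)\,|(M\psi)'(u)|\,du\le0 .
\end{equation}
The function $g$ is right-continuous and has no upward jumps.
So if $\psi>g$ fails on $(0,T]$, such a contact occurs at a first time $t>t_1$, contrary to $\cN[\psi](t)>0$.
For $\delta>0$ the function $g$ is continuous, and the roles of $g$ and $\psi$ can be exchanged.
\end{proof}

The leading part of $\cN$ is given by the bilinear form
\[
Q(\psi_1,\psi_2):=(\psi_1*\psi_2)'-\lambda\psi_1\psi_2 .
\]
For $x,y>-1$,
\begin{equation}\label{eq:pow}
Q(t^x,t^y)=\left(\frac{\Gamma(1+x)\Gamma(1+y)}{\Gamma(1+x+y)}-\lambda\right)t^{x+y}.
\end{equation}
For $x=-a$, the coefficient vanishes at $y=-a$ by \eqref{eq:a}.
It is strictly increasing in $y>a-1$, because $\Gamma$ is strictly log-convex.

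\begin{lemma}\label{lem:cons}
{\rm(i)} For $0\le\gamma_1,\gamma_2<1$ and continuous piecewise $C^1$ functions $\psi_1,\psi_2$,
\[
|(\psi_1*\psi_2)'(t)|+|Q(\psi_1,\psi_2)(t)|\le C\|\psi_1\|_{t,\gamma_1}\|\psi_2\|_{t,\gamma_2}.
\]
If $\psi_1=0$ on $[\alpha t,t]$ with $\alpha\le1/2$, the right-hand side gains the factor $\alpha^{1-\gamma_1}$.

{\rm(ii)} If $\psi$ is a test function, $t\le1$ and $\|\psi\|_{t,a}+\sqrt\eps+t\le\chi$, then
\[
\cN[\psi](t)=(1-f)\delta\psi'(t)+Q(\psi,\psi)(t)-p\eps+ft^2+O(\chi^3),
\]
with a constant independent of $\psi$.
In the quiescent case this holds for all $t>0$, with $\chi=\|\psi\|_{t,a}$ and without the term $ft^2$.
\end{lemma}

\begin{proof}
Differentiating $(\psi_1*\psi_2)(t)=t\int_0^1\psi_1(ts)\psi_2(t(1-s))\,ds$ gives
\[
|(\psi_1*\psi_2)'(t)|\le\|\psi_1\|_{t,\gamma_1}\|\psi_2\|_{t,\gamma_2}\int_0^1s^{-\gamma_1}(1-s)^{-\gamma_2}\,ds .
\]
Under the support condition, the integral runs over $(0,\alpha)$ only. This proves (i).

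For (ii), put $e=M\psi-\psi$. By \eqref{eq:B},
\[
\cN[\psi]=(1-f)\delta\psi'-e+(\psi*\psi)'+(e*\psi)'.
\]
By \eqref{eq:M}, $e(t)=\lambda\psi(t)^2+p\eps-ft^2+O(\chi^3)$ and $\|e\|_{t,2a}\le C\chi^2$.
As $2a<1$, part (i) bounds the last term by $C\chi^3$.
\end{proof}

\subsection{Propagation of power laws}
The next lemma shows that a bound by $Kt^{-a}$ on a long window persists, with almost the same $K$, until $\eps$ or the shear becomes relevant.

\begin{lemma}\label{lem:prop}
For $\eta\in(0,1)$ and $N\ge1$, there is $\kappa=\kappa(\eta,N)\in(0,1/4)$ with the following property.
Let $\delta>0$, $0<t_1<t_2$ and $\ell(t)=Kt^{-a}$ with $K>0$. Suppose that
\begin{equation}\label{eq:window}
\ell(t_1)\le\kappa,\qquad\sqrt\eps+t_2\le\kappa\,\ell(t_2).
\end{equation}
\begin{itemize}
\item[(i)] If $g\ge\ell$ on $[\kappa t_1,t_1]$, then $g\ge(1-\eta)\ell$ on $[t_1,t_2]$.
\item[(ii)] If $g\le\ell$ on $[\kappa t_1,t_1]$, $g\le N\ell$ on $(0,t_1]$ and $\delta\le\kappa t_1\ell(t_1)$, then $g\le(1+\eta)\ell$ on $[t_1,t_2]$.
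\end{itemize}
In the quiescent case, the second condition in \eqref{eq:window} is not needed.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small.
Set $\beta=\frac12\min\{a,1-2a\}$, $t_0=2\kappa t_1$ and
\begin{gather*}
\omega(t)=(t/t_2)^\beta-(t_0/t)^\beta,\qquad\bar\omega(t)=(t/t_2)^\beta+(t_0/t)^\beta,\\
\psi^0_\pm=\ell\,\bigl[1\pm\tfrac\eta3(2+\omega)\bigr].
\end{gather*}
On $[t_0,t_2]$ we have $|\omega|\le1$ and $\bar\omega\le2$, and $\psi^0_\pm$ are positive and decreasing.
By \eqref{eq:pow}, on this interval
\[
Q(\ell,\ell)=0,\qquad Q(\ell,\ell\omega)\ge C^{-1}\ell^2\bar\omega,\qquad|Q(\ell\omega,\ell\omega)|\le C\ell^2\bar\omega .
\]
Therefore $\pm Q(\psi^0_\pm,\psi^0_\pm)\ge C^{-1}\eta\,\ell^2\bar\omega$ there.

Define test functions $\psi_\pm$ that equal $\psi^0_\pm$ on $[t_0,t_2]$ as follows.
Let $\psi_-$ be constant on $(0,t_0]$.
Let $\psi_+/\ell$ equal $N+2$ on $(0,t_0/2]$ and be affine on $[t_0/2,t_0]$.
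On $(0,t_1]$ we then have $\psi_-<g$ in case (i) and $\psi_+>g$ in case (ii).

Let $t\in[t_1,t_2]$. The function $\psi_\pm-\psi^0_\pm$ vanishes on $[t_0,t]$, and
\[
\|\psi_\pm-\psi^0_\pm\|_{t,a+\beta}\le C_N\ell(t)(t_0/t)^\beta,\qquad
\|\psi_\pm+\psi^0_\pm\|_{t,a+\beta}\le C_N\ell(t).
\]
By Lemma~\ref{lem:cons}(i), the modification changes $Q$ by at most $C_N\ell^2(t_0/t)^{1-a}$.
Lemma~\ref{lem:cons}(ii) with $\chi=C_N\ell(t)$ now gives
\[
\pm\frac{\cN[\psi_\pm]}{\ell^2}\ge\frac{\eta}{C}\,\bar\omega-C_N\left[\Bigl(\frac{t_0}t\Bigr)^{1-a}+\ell+\frac{\eps+t^2}{\ell^2}+\frac{\delta}{t\ell}\right].
\]
The fourth term in the bracket is absent for $\psi_-$, since $\delta\psi_-'\le0$.
The third is absent in the quiescent case. The hypotheses give
\[
\ell\le\kappa(t_1/t)^a,\qquad\frac{\eps+t^2}{\ell^2}\le\kappa^2(t/t_2)^{2a},\qquad\frac\delta{t\ell}\le\kappa(t_1/t)^{1-a}
\]
whenever these terms are present.
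So the bracket is at most $C\kappa^{1/2}\bar\omega$.
For small $\kappa$ we get $\pm\cN[\psi_\pm]>0$, and Lemma~\ref{lem:comp} applies.
\end{proof}

\subsection{Matching with the microscopic scale}
We need the critical decay law of the quiescent theory.
It is a classical formal result \cite{Leu,Gotze}, and we include a proof for lack of a reference.

\begin{proposition}\label{prop:crit}
The function $R(t):=t^ag_c(t)$ has a limit $A\in(0,\infty)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Two-sided bounds.}
Let $\kappa=\kappa(1/2,1)$.
Since $g_c(0)=1$, Lemma~\ref{lem:prop}(i) with small $t_1$ and small $K$ gives $R_-:=\liminf R>0$.
In particular $g_c>0$, and then $g_c(\infty)=0$ by \eqref{eq:fix} and \eqref{condi:crit}.
Choose $t'$ with $g_c(t')\le\kappa$.
Let $\ell(t)=\kappa(t_1/t)^a$, with $t_1$ so large that $\ell(t')\ge1$ and $\kappa^2t_1\ge1$.
Then $g_c\le\ell$ on $(0,t_1]$, and Lemma~\ref{lem:prop}(ii) shows that $R$ is bounded.

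\smallskip\noindent
\textbf{Step 2: A nearly maximal value spreads backward.}
Suppose that $R_-<R_+:=\limsup R$, and fix $R_-<R_1<R_2<R_+$.
Let $\zeta\in(0,1/4)$ be so small that $K:=R_+-\zeta\ge R_2$, and put $\ell(u)=Ku^{-a}$.
Constants in this step do not depend on $\zeta$.

Take a large $t'$ with $R(t')\le R_1$, and let $t$ be the first later time with $R(t)=K$.
As $g_c$ is non-increasing, $t'/t\le(R_1/R_2)^{1/a}<1$.
We have $R\le K$ on $[t',t]$, and $R\le K+2\zeta$ on $[\zeta t,t]$ if $t'$ is large.
Hence, for a suitable constant $C_1$, the test function
\[
\psi(u):=\ell(u)\Bigl[1+C_1\zeta\Bigl(1-\frac ut\Bigr)+C_1\Bigl(2-\frac u{\zeta t}\Bigr)_+\Bigr]
\]
satisfies $\psi\ge\max\{g_c,\ell\}$ on $(0,t]$ and $\psi(t)=g_c(t)$.

Since $Q(\psi,\psi)=Q(\psi-\ell,\psi+\ell)$, Lemma~\ref{lem:cons} gives $|\cN[\psi](t)|\le C\zeta^{1-a}\ell(t)^2$ for large $t$.
By convexity $\partial_yM\ge1$ for $y\ge0$, so $|(M\psi)'|\ge|\ell'|\ge a\ell(t)/t$ on $(0,t]$.
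Inequality \eqref{eq:touch} then yields
\begin{equation}\label{eq:avg}
\int_0^t(\ell-g_c)_+\,du\le C\zeta^{1-a}\,t\,\ell(t).
\end{equation}

\smallskip\noindent
\textbf{Step 3: Conclusion.}
Choose $\eta\in(0,1)$ with $(1-\eta)^2R_2>R_-$, and let $\kappa=\kappa(\eta,1)$.
Suppose that $g_c(u)<(1-\eta)\ell(u)$ for some $u\in[\kappa t/2,t/2]$.
By monotonicity, $g_c\le(1-\eta/2)\ell$ on $[u,(1+\eta/2)u]$.
The integral in \eqref{eq:avg} is then at least $\eta^2\kappa t\ell(t)/8$, which is impossible for small $\zeta$.
Thus $g_c\ge(1-\eta)\ell$ on $[\kappa t/2,t/2]$ for some arbitrarily large $t$.
Lemma~\ref{lem:prop}(i) gives $R_-\ge(1-\eta)^2R_2$, a contradiction.
\end{proof}

We return to the sheared equation and introduce the intermediate scale
\[
r:=\eps^{1/2}+\delta^{a/(1+a)} .
\]
For $r\le1$ we have $\eps\le r^2$, $\delta^a\le r^{1+a}$ and $\delta\le r^{1+1/a}\le r^3$.

\begin{lemma}\label{lem:inner}
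{\rm(i)} For each $\eta\in(0,1)$ there are $T,\kappa'>0$ such that, if $\delta>0$ and $r$ is sufficiently small,
\[
|g(t)-A(\delta/t)^a|\le\eta A(\delta/t)^a
\]
whenever $t\ge T\delta$ and $\sqrt\eps+t\le\kappa'(\delta/t)^a$.

{\rm(ii)} If $\eps,\delta\ge0$ are sufficiently small, then $g(t)\le C\bigl((\delta/t)^a+r\bigr)$ for all $t>0$.
\end{lemma}

\begin{proof}
By Gr\"onwall's inequality in \eqref{eq:int}, $g(\delta\,\cdot)\to g_c$ locally uniformly on $[0,\infty)$ as $r\to0$.
Put $N=1+\sup R/A$, $\kappa=\kappa(\eta/3,N)$, $t_1=T\delta$ and $\ell_\pm(t)=(1\pm\eta/3)A(\delta/t)^a$.
Take first $T$ large and then $r$ small.
By Proposition~\ref{prop:crit}, $\ell_-\le g\le\ell_+$ on $[\kappa t_1,t_1]$ and $g\le N\ell_+$ on $(0,t_1]$.
Also $\ell_\pm(t_1)\le\kappa$ and $\delta\le\kappa t_1\ell_+(t_1)$.
Lemma~\ref{lem:prop} gives (i) with $\kappa'=\kappa A/2$.

For (ii), let $\delta>0$ and $\eta=1/2$, and define $t_2$ by $\sqrt\eps+t_2=\kappa'(\delta/t_2)^a$.
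Then $T\delta\le t_2\le Cr$ for small $r$.
By (i) and $g\le1$, we have $g\le C(\delta/t)^a$ on $(0,t_2]$.
For $t\ge t_2$, we have $g(t)\le g(t_2)\le C(\sqrt\eps+t_2)\le Cr$.
The case $\delta=0$ follows by monotonicity in $\delta$.
\end{proof}

\section{The yield stress at the transition}\label{sec:jump}

In this section we follow $g$ as it leaves the plateau. We write $g_0:=(\Phi-f)/(1-f)$, and $M_0$ for the function $M$ at $\eps=0$.

\subsection{Barriers below the plateau}

\begin{lemma}\label{lem:lower}
Let $\lambda>1/2$, and let $c$ be as in \eqref{eq:c}.
There is $\tau>0$ such that $g(t)\ge-ct-Ct^2$ on $(0,\tau]$ for all $\eps$ and $\delta$.
\end{lemma}

\begin{proof}
By monotonicity and Theorem~\ref{thm:flow}, it suffices to treat $\eps=0$ and $\delta>0$.
Let $\psi=-ct-Lt^2$ with $L\ge1$. By \eqref{eq:pow},
\[
Q(\psi,\psi)+ft^2=2cL\bigl(\tfrac13-\lambda\bigr)t^3+L^2\bigl(\tfrac16-\lambda\bigr)t^4\le-\tfrac13cLt^3 .
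\]
For $Lt\le1$, the error in Lemma~\ref{lem:cons}(ii) is at most $Ct^3$ with $C$ independent of $L$.
Taking $L$ large and then $\tau$ small, we get $\cN[\psi]<0$ on $(0,\tau]$.
Since $g(0)=1$, we have $\psi<g$ near $0$, and Lemma~\ref{lem:comp} applies.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $c>0$ be any number with $(\lambda-\frac12)c^2\le f$.
There are $q\in(0,1)$ and $C,\tau>0$, depending on $c$, such that for all sufficiently small $\eps,\delta\ge0$,
\[
g(t)\le-ct+C\bigl(t^2+r^{1-q}t^q\bigr)\qquad(t>0,\ r\le t\le\tau).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The shape of the barrier.}
Choose $q\in(0,1)$ with $c^2(1-q)\le f/2$.
Put $v(s)=\min\{s,s^q\}$ and $y(s)=c(s-v(s))$. The function $y$ is non-decreasing and vanishes on $[0,1]$.
For $0<u\le s$ we have $(u/s)v(s)\le v(u)\le(u/s)^qv(s)$. Hence
\[
\int_0^sv\le\frac{sv(s)}{1+q},\qquad
(v*v)'(s)\ge\frac{v(s)}s\int_0^s(s-u)v'(u)\,du\ge\frac{v(s)^2}2 .
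\]
Using $v\le s$ and $\lambda\ge1/2$, we find
\begin{align*}
Q(y,y)+fs^2&=\bigl(f-(\lambda-\tfrac12)c^2\bigr)s^2-2c^2Q(s,v)+c^2Q(v,v)\\
&\ge\Bigl[f-(\lambda-\tfrac12)c^2+2c^2\bigl(\lambda-\tfrac1{1+q}\bigr)-c^2(\lambda-\tfrac12)\Bigr]sv\\
&=\Bigl[f-c^2\,\frac{1-q}{1+q}\Bigr]sv\ \ge\ \frac f2\,sv .
\end{align*}
By Lemma~\ref{lem:cons}(i), $|Q(s^{-a},y)|\le Cs^{1-a}$.
So for a small fixed $\eta>0$, the function $\Psi(s)=\eta s^{-a}-y(s)$ satisfies
\[
Q(\Psi,\Psi)+fs^2\ge\frac f4\,s^{1+q}\qquad(s\ge1).
\]

\smallskip\noindent
\textbf{Step 2: The choice of scale.}
Let $L$ be large and then $\tau<1/L$ small.
Given $T\in[r,\tau]$ with $T>0$, set
\[
d:=\max\bigl\{Lr,\ (LT^{2-q})^{1/(1-q)}\bigr\},\qquad\psi(t):=d\,\Psi(t/d).
\]
The second entry of the maximum is less than $T$.
So if $d>T$, then $r\le T<Lr$, and the bound at $T$ follows from Lemma~\ref{lem:inner}(ii).

Let $d\le T$. On $(0,d]$, Lemma~\ref{lem:inner}(ii) gives
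$g\le Cr(d/t)^a<\eta d(d/t)^a=\psi$.
On $[d,T]$, Lemma~\ref{lem:cons}(ii) with $\chi=Ct$ gives
\[
\cN[\psi]\ge\frac f4\,d^{1-q}t^{1+q}-C(\delta+\eps+t^3).
\]
This is positive, because $\delta+\eps\le2L^{-2}d^2$ and $t^3\le L^{-1}d^{1-q}t^{1+q}$.
By Lemma~\ref{lem:comp}, $g(T)\le\psi(T)\le-cT+Cd^{1-q}T^q$.
Inserting the definition of $d$ gives the claim.
\end{proof}

\subsection{The alternative}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
(i) Lemmas~\ref{lem:lower} and \ref{lem:upper} with $r=0$ give \eqref{eq:c}. Hence $\sigma_c>0$.

To prove continuity, set
\[
k(t):=\partial_yM_0(t,g_0(t))=(1-f)^2h(t)F'(\Phi(t)).
\]
This function is non-increasing and tends to $0$ at infinity. As $t\to0$,
\begin{equation}\label{eq:k}
k=1-2\lambda ct+O(t^2),\qquad g_0=-ct+O(t^2),\qquad M_0g_0=-ct+O(t^2).
\end{equation}
In particular, $k(t-)<1$ for every $t>0$.

Let $j(t)$ and $J(t)$ be the sizes of the downward jumps of $g_0$ and $M_0g_0$ at $t$.
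By convexity, $J(t)\le k(t-)j(t)$.
Both functions vanish at $0$, so \eqref{eq:gint} gives the identity of measures $dg_0-d(M_0g_0)+d(M_0g_0)*dg_0=0$.
Its atom at $t$ yields $j(t)-J(t)=\sum_{0<u<t}J(u)j(t-u)$. Consequently,
\begin{equation}\label{eq:jumps}
(1-k(t-))\,j(t)\le\sum_{0<u<t}j(u)j(t-u)\le2|g_0(t/2)|\sup_{u<t}j(u).
\end{equation}
By \eqref{eq:k}, $\sup_{(0,\tau]}j\le(2\lambda)^{-1}(1+O(\tau))\sup_{(0,\tau]}j$.
As $2\lambda>1$, we get $j=0$ on $(0,\tau]$ for small $\tau$.
If $j=0$ on $(0,T]$, the sum in \eqref{eq:jumps} vanishes for $t\le2T$, so $j=0$ on $(0,2T]$.
Thus $\Phi$ is continuous.

(ii) Here $\lambda=1/2$, so Lemma~\ref{lem:upper} holds for every slope.
Given $c\ge1$ and $L\ge1$, let $\psi=-ct+L(ct)^2$ on $(0,1/(2Lc)]$, where it is non-increasing.
Lemma~\ref{lem:upper} with slope $2c$ shows that $g_0<\psi$ near $0$. By \eqref{eq:pow},
\[
Q(\psi,\psi)=\tfrac13L(ct)^3(1-Lct)\ge\tfrac16L(ct)^3 .
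\]
The error in Lemma~\ref{lem:cons}(ii) is at most $C(ct)^3$, with $C$ independent of $c$ and $L$.
So for one large $L$ and all $c\ge1$, $\psi$ is a test function with $\cN[\psi]>0$.
Lemma~\ref{lem:comp} gives $g_0(1/(2Lc))\le-1/(4L)$.
Letting $c\to\infty$, we find $\Phi(0)<f$.
Dividing \eqref{eq:int} by $t$ and letting $t\to0$ gives $(1-\Phi(0))F(\Phi(0))=\Phi(0)$.
By \eqref{condi:crit}, $\Phi(0)=0$.
\end{proof}

\section{Convergence to the scaling law}\label{sec:scaling}

Let $\lambda>1/2$, and let $c$ be as in \eqref{eq:c}.
We fix a sequence $(\eps_n,\delta_n)\to(0,0)$ with $\delta_n>0$ and
\begin{equation}\label{eq:seq}
\frac1{r_n}\bigl(\eps_n^{1/2},\delta_n^{a/(1+a)}\bigr)\longrightarrow\xi=(\xi_1,\xi_2),\qquad\xi_1+\xi_2=1 .
\end{equation}
The index $n$ is often omitted. We treat the ranges $t\sim r$, $r\ll t\ll1$ and $t\sim1$ in turn.

\subsection{Rigidity on the intermediate scale}
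Equation \eqref{eq:beta} below is the integrated form of the stability equation derived formally in \cite{FC02,FC03}.

\begin{lemma}\label{lem:beta}
The functions $G_n(s):=g(rs)/r$ converge in $L^2_{\rm loc}[0,\infty)$ to a function $G$ that depends only on $\xi$.
It satisfies $G(s)\ge-cs$ and is positive near $0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Limit points.}
By Lemmas~\ref{lem:inner}(ii) and \ref{lem:lower},
\[
-cs-Crs^2\le G_n(s)\le C\bigl(\delta^ar^{-1-a}s^{-a}+1\bigr)\qquad(0<s\le\tau/r).
\]
Since $2a<1$, Helly's theorem and dominated convergence show that every subsequence has a further subsequence converging almost everywhere and in $L^2_{\rm loc}[0,\infty)$ to a non-increasing $G\ge-cs$.
Along it, $g(rs)$ is bounded and tends to $0$. So by \eqref{eq:M},
\[
\frac{Mg(rs)}r\to G\ \text{ in }L^2_{\rm loc},\qquad
\frac{(Mg-g)(rs)}{r^2}\to\lambda G^2+p\xi_1^2-fs^2\ \text{ in }L^1_{\rm loc}.
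\]
Dividing \eqref{eq:gint} by $r^3$ and using $\delta/r^3\le r^{1/a-2}\to0$, we obtain
\begin{equation}\label{eq:beta}
(G*G)(s)=\int_0^s\bigl(\lambda G(u)^2+p\xi_1^2-fu^2\bigr)\,du .
\end{equation}
If $\xi_2>0$, Lemma~\ref{lem:inner}(i) gives $s^aG(s)\to A\xi_2^{1+a}$ as $s\to0$.
If $\xi_2=0$, then $G$ is bounded near $0$, $G(0+)\ge0$ and $\xi_1=1$. In this case \eqref{eq:beta} gives $G(0+)=\sqrt{p/(1-\lambda)}$.

\smallskip\noindent
\textbf{Step 2: Uniqueness.}
Let $G_1,G_2$ be two such limits for the same $\xi$, possibly along different sequences.
For $\alpha>1$ set
\[
\widetilde G(s)=\alpha G_1(s/\alpha^2),\qquad H=\widetilde G+G_2,\qquad Z=\widetilde G-G_2,\qquad V=1*Z .
\]
By Step~1, $V>0$ near $0$. By \eqref{eq:beta}, for every $s>0$,
\begin{equation}\label{eq:HZ}
(H*Z)(s)-\lambda\int_0^sHZ=\int_0^s\bigl((\alpha^2-1)p\xi_1^2+(1-\alpha^{-2})fu^2\bigr)\,du>0 .
\end{equation}
Suppose that $V$ has a first zero $s>0$. As $H$ is non-increasing, Fubini's theorem gives
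\begin{align*}
\int_0^sHZ&=\int_{(0,s]}V(u)\,(-dH(u))\ge0,\\
(H*Z)(s)&=-\int_{(0,s]}V(s-u)\,(-dH(u))\le0 .
\end{align*}
This contradicts \eqref{eq:HZ}, so $V>0$ on $(0,\infty)$.
Letting $\alpha\downarrow1$ gives $1*G_1\ge1*G_2$. By symmetry, $G_1=G_2$ almost everywhere.
\end{proof}

\subsection{The exponent}
Set
\[
w:=g-g_0\ge0,\qquad W:=1*w,\qquad Y:=1*W,\qquad\nu:=1+\frac1\lambda=3-\theta .
\]
With $E(t):=t+(r/t)^{1-q}$, Lemmas~\ref{lem:inner}, \ref{lem:lower} and \ref{lem:upper} give
\begin{equation}\label{eq:w}
\int_0^rw^2\le Cr^3,\qquad w(t)\le CtE(t)\quad(r\le t\le\tau).
\end{equation}
By convexity of $F$, on all of $[0,\infty)$,
\begin{equation}\label{eq:e}
Mg-M_0g_0=kw+e,\qquad0\le e\le C\bigl(w^2+\eps\,\phi_{\eps,\delta}\bigr).
\end{equation}
Because $g_0$ is linear to leading order, the equation for $Y$ is close to an ordinary differential equation of Euler type. This is the source of the exponent $\theta$.

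\begin{lemma}\label{lem:match}
There are $\tau>0$ and a number $\Lambda(\xi)\in(0,\infty)$, depending only on $\xi$, such that for $0<t\le\tau$ the sequence $r^{-\theta}W(t)$ is bounded, and all its limit points equal
\[
\Lambda(\xi)\,\nu\,t^{1/\lambda}\,(1+O(t)).
\]
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{eq:gint} for $g$ and $g_0$, and using \eqref{eq:e}, we get
\begin{multline*}
1*((1-k)w)+(kw)*g_0+(M_0g_0)*w+(kw)*w\\
=(1-f)\delta(1-g)+e*(1-g).
\end{multline*}
Let $2r\le t\le\tau$. By \eqref{eq:k}, the first three terms add up to
\[
2\lambda c(tW-Y)-2cY+O(t^2W)=2\lambda c(tW-\nu Y)+O(t^2W).
\]
By \eqref{eq:w}, the fourth term lies between $0$ and $2W(t)\sup_{[t/2,t]}w\le CtEW$.
The right-hand side is nonnegative and at most
\[
C\Bigl(\delta+\eps t+\int_0^tw^2\Bigr)\le Cr^2t+CtEW .
\]
Hence
\begin{equation}\label{eq:ode}
-CE\,tW\le tW-\nu Y\le CE\,tW+Cr^2t .
\end{equation}

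Decrease $\tau$ and choose $L_0\ge2$ so that $CE\le1/2$ on $[L_0r,\tau]$.
Since $W=Y'$, the function $U_n(t):=r^{-\theta}t^{-\nu}Y(t)$ satisfies there
\[
-CEU_n\le tU_n'\le CEU_n+C(r/t)^{\nu-1}.
\]
For $L\ge L_0$ and $Lr\le t\le\tau$, integration gives
\begin{equation}\label{eq:U}
U_n(Lr)\,e^{-C(t+L^{q-1})}\le U_n(t)\le\bigl(U_n(Lr)+CL^{1-\nu}\bigr)e^{C(t+L^{q-1})}.
\end{equation}
By Lemma~\ref{lem:beta} and \eqref{eq:k},
\[
U_n(Lr)\longrightarrow U(L):=L^{-\nu}\int_0^L(L-s)\bigl(G(s)+cs\bigr)\,ds>0 .
\]
Taking $t=L'r$ in \eqref{eq:U} and letting $n\to\infty$, we find for $L'\ge L\ge L_0$ that
\[
U(L)e^{-CL^{q-1}}\le U(L')\le\bigl(U(L)+CL^{1-\nu}\bigr)e^{CL^{q-1}}.
\]
So $\Lambda(\xi):=\lim_{L\to\infty}U(L)$ exists, and it is finite and positive.

Now fix $t$ in \eqref{eq:U}, and let first $n\to\infty$ and then $L\to\infty$.
The limit points of $U_n(t)$ lie between $\Lambda(\xi)e^{-Ct}$ and $\Lambda(\xi)e^{Ct}$.
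Since $E(t)\to t$ and $r^{2-\theta}\to0$, the claim follows from \eqref{eq:ode}.
\end{proof}

\subsection{The correction on the scale of the strain}
Let $\rho_n$ and $\rho$ be the probability measures with distribution functions $1-\phi_{\eps_n,\delta_n}$ and $1-\Phi$. Set
\[
\Theta_n:=(1-f)^{-2}\rho*\rho_n,\qquad\Theta:=(1-f)^{-2}\rho*\rho .
\]
Then $\widehat\Theta_n\le\widehat\Theta$, and $\Theta_n\to\Theta$ weakly, that is, against bounded continuous functions.
Since $\rho(\{0\})=1-f$, we have $\widehat\Theta(z)\to1$ as $z\to\infty$. Therefore
\begin{equation}\label{eq:contr}
\text{for every $t>0$ there is $z>0$ with }\ \widehat\Theta(z)\,k(t)<1 .
\end{equation}

\begin{lemma}\label{lem:outer}
We have $\int_0^\infty w^2=o(r^\theta)$.
The measures $r^{-\theta}w\,dt$ converge weakly to $\Lambda(\xi)\,\omega_*$, where $\omega_*$ is a finite measure on $[0,\infty)$ that depends neither on $\xi$ nor on the sequence, and $\omega_*([0,t])\sim\nu t^{1/\lambda}$ as $t\to0$.
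\end{lemma}

\begin{proof}
\textbf{Step 1: Total mass.}
By \eqref{eq:res} and \eqref{eq:e},
\begin{equation}\label{eq:meas}
w\,dt=\Theta_n*(kw\,dt+\pi_n),
\end{equation}
where $\pi_n$ is the sum of $e\,dt$ and an atom of mass $(1-f)\delta$ at $0$.

The monotone functions $\phi_{\eps_n,\delta_n}$ converge pointwise on $(0,\infty)$ to $\Phi$, which is continuous and vanishes at infinity.
So they converge uniformly on $[t,\infty)$ for every $t>0$.
Together with \eqref{eq:w}, this gives $\sup_{[r,\infty)}w\to0$.
Hence, by \eqref{eq:L1} and \eqref{eq:e}, the mass $|\pi_n|$ satisfies
\begin{equation}\label{eq:err}
|\pi_n|+\int_0^\infty w^2\le Cr^2+o(1)\,W(\infty).
\end{equation}

Choose $z$ by \eqref{eq:contr} for $t=\tau$, and choose $T$ with $k(T)\le(1-f)^2/2$.
The transforms of \eqref{eq:meas} at $z$ and at $0$ give
\begin{align*}
\widehat w(z)&\le\widehat\Theta(z)\bigl[W(\tau)+k(\tau)\widehat w(z)+|\pi_n|\bigr],\\
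W(\infty)&\le(1-f)^{-2}\bigl[e^{zT}\widehat w(z)+k(T)W(\infty)+|\pi_n|\bigr].
\end{align*}
Thus $W(\infty)\le C(W(\tau)+|\pi_n|)$.
By Lemma~\ref{lem:match} and \eqref{eq:err}, $W(\infty)=O(r^\theta)$, and both terms on the left of \eqref{eq:err} are $o(r^\theta)$.

\smallskip\noindent
\textbf{Step 2: The limit equation.}
Let $\omega$ be a vague limit of $r^{-\theta}w\,dt$ on $[0,\infty)$ along a subsequence.
As $k$ is continuous and vanishes at infinity, $r^{-\theta}kw\,dt\to k\omega$ weakly.
By \eqref{eq:meas}, the convergence to $\omega$ is then also weak, and
\begin{equation}\label{eq:omega}
\omega=\Theta*(k\omega).
\end{equation}
Lemma~\ref{lem:match} gives $\omega([0,t])\sim\Lambda(\xi)\nu t^{1/\lambda}$ as $t\to0$.

\smallskip\noindent
\textbf{Step 3: Uniqueness.}
It remains to show that two finite nonnegative solutions $\omega_1,\omega_2$ of \eqref{eq:omega} with $\omega_i([0,t])\sim\nu t^{1/\lambda}$ coincide.
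Let $\alpha>1$ and $Z(t)=(\omega_1-\alpha\omega_2)([0,t])$.
Then $Z\le0$ on some interval $[0,t_0]$ with $t_0>0$. Integration by parts in \eqref{eq:omega} gives
\[
Z=\Theta*\Bigl(kZ+\int_0^{\,\cdot}Z\,(-dk)\Bigr).
\]
Choose $z$ by \eqref{eq:contr} for $t=t_0$, and let $N=\sup_te^{-zt}Z_+(t)<\infty$.
The function in parentheses is at most $k(t_0)Ne^{zt}$.
So $N\le\widehat\Theta(z)k(t_0)N$, which forces $N=0$.
Letting $\alpha\downarrow1$ and exchanging the two measures gives $\omega_1=\omega_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
By Taylor's formula,
\[
\sigma(\eps,\delta)-\sigma_c=(1-f)\int_0^\infty S'(\Phi)\,w\,dt+O\Bigl(\int_0^\infty w^2\Bigr).
\]
The function $S'(\Phi)$ is bounded, continuous and nonnegative, and it is positive near $0$.
So Lemma~\ref{lem:outer} gives, along every sequence as in \eqref{eq:seq},
\begin{equation}\label{eq:final}
\frac{\sigma(\eps_n,\delta_n)-\sigma_c}{r_n^\theta}\longrightarrow\cS(\xi):=(1-f)\Lambda(\xi)\int S'(\Phi)\,d\omega_*\in(0,\infty).
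\end{equation}
Terms with $\delta_n=0$ may be included.
Indeed, by Theorem~\ref{thm:flow} we can replace them by positive $\delta_n$ so small that $\delta_n^{a/(1+a)}=o(\eps_n^{1/2})$ and the stress changes by $o(\eps_n^{\theta/2})$.

Since \eqref{eq:final} holds along every such sequence, a diagonal argument shows that $\cS$ is continuous on the segment $\xi_1+\xi_2=1$, $\xi_1,\xi_2\ge0$.
Extend $\cS$ to the quadrant by homogeneity of degree $\theta$.
The theorem follows from \eqref{eq:final} and the compactness of the segment.
\end{proof}

\section{Concluding remarks}\label{sec:dis}

We have proved the predictions of Fuchs and Cates for the yield stress and the critical flow curve of their schematic model.
The two exponents in Theorem~\ref{thm:scaling} have a common origin.
The initial data and the distance from the transition perturb the solution on the scale $r$, and this perturbation grows like $t^{1/\lambda-1}$ along the linear decay \eqref{eq:c}, in the integrated sense of Lemma~\ref{lem:match}.
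It therefore has size $r^{2-1/\lambda}$ when the strain is of order one.
Its amplitude cannot vanish, because the lower bound in \eqref{eq:ode} has no additive error.

Some parts of the formal theory are not covered.
The scaling formula of \cite{HF} contains higher-order terms and extends to $\eps<0$, where $w$ has no fixed sign.
For monomials, we have not determined the rate at which the yield stress tends to zero.
Finally, the microscopic equations of \cite{FC02} couple a continuum of wave vectors through vertices that need not be positive or monotone in the strain.
Our comparison principle uses both properties, so those equations would need further ideas.

\end{document}
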